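\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}

\title[Static sources near the black hole limit]{Non-spherical static sources near the black hole limit: a sharp no-hair bound from positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider regular, static, axially symmetric bodies with a Weyl exterior and non-negative energy density. If the lapse on the surface is at most $N_0\ll1$, we prove that all the multipole moments beyond the mass are $O(\sqrt{N_0})$ in units of the mass, with universal constants. No bound on the curvature and no closeness to spherical symmetry are assumed. The exponent is optimal: the gamma metric has exact smooth sources, oblate as well as prolate, which satisfy the weak and strong energy conditions and attain this rate.
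\end{abstract}

\maketitle

\section{Introduction}

Israel's theorem \cite{Is} leaves a static black hole no freedom beyond its mass, whereas the field of an ordinary body can have arbitrary multipole moments. It is natural to ask how this freedom is lost as the surface redshift of the body grows.

One approach is to construct sources for the Weyl metrics, in particular for the gamma metric \cite{ZV}, which reduces to Schwarzschild at $\gamma=1$. Early examples are due to Hernandez \cite{He} and Stewart et al.\ \cite{St}. Herrera, Magli and Malafarina \cite{HMM} found sources obeying the weak energy condition, to first order in $\gamma-1$ and for $\gamma>1$. They observed that their model requires $\gamma\to1$ as its radius tends to $2m$. Hern\'andez-Pastora, Herrera and Mart\'in \cite{HHM} gave exact interiors for general Weyl metrics and tested the energy conditions on examples. Their seed is the incompressible sphere, which stays away from the black hole limit. Thin shells around a flat core were studied in \cite{SY}.

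A second approach is to assume that the curvature at the surface remains bounded. The higher moments must then disappear. This was found perturbatively by Raposo, Pani and Emparan \cite{RPE} and by Barcel\'o, Carballo-Rubio and Liberati \cite{BCL}, the rate being the square of the surface lapse. The axially symmetric case was analysed beyond perturbation theory in \cite{BCGG}. These results do not cover bodies whose surface curvature diverges in the limit, the ``hard'' objects of \cite{RPE}.

We show here that positivity of the energy density is by itself enough to remove the hair, and we determine the exact rate. The bound holds for all Weyl exteriors and for bodies of any shape. We then construct exact sources of the gamma metric which attain the rate, with either sign of $\gamma-1$ and arbitrarily close to $r=2m$.

\section{Weyl fields, their sources and the gamma metric}

We consider metrics on $\mathbb R\times\mathbb R^3$ of the form
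\begin{equation}\label{gen}
ds^2=-N^2dt^2+\sigma+X^2d\varphi^2,\qquad N>0 ,
\end{equation}
where $\sigma$ is a metric on the meridian half-plane $Q$, and $N,X$ are functions on $Q$. In vacuum, Weyl's canonical coordinates give
\begin{equation}\label{weyl}
N=e^\lambda,\qquad X=\rho e^{-\lambda},\qquad \sigma=e^{2\nu-2\lambda}(d\rho^2+dz^2).
\end{equation}
Here $\lambda$ is harmonic in the auxiliary Euclidean space with cylindrical coordinates $(\rho,z,\varphi)$, and
\begin{equation}\label{nu}
\nu_\rho=\rho(\lambda_\rho^2-\lambda_z^2),\qquad \nu_z=2\rho\lambda_\rho\lambda_z .
\end{equation}

\begin{defin}
A \emph{source} is a metric \eqref{gen}, regular on the axis, with the following properties. It is smooth, or $C^1$ and piecewise smooth as in a Darmois matching. Outside a compact region it is a vacuum metric \eqref{weyl}, with $\lambda,\nu\to0$ at infinity, defined on the complement of a compact connected set $B$ of the auxiliary space which meets the axis. The maximum $N_0$ of $N$ on $\partial B$ is the \emph{surface lapse}.
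\end{defin}

Thus the surface redshift is everywhere at least $1/N_0-1$. The Weyl gauge is not imposed inside the body. At large distance
\[
\lambda=\sum_{n\ge0}a_n(\rho^2+z^2)^{-(n+1)/2}P_n\bigl(z/\sqrt{\rho^2+z^2}\bigr),
\]
and the mass is $M=-a_0$. For $M\neq0$ we place the origin so that $a_1=0$. The Schwarzschild values are $a_n^S=-M^{n+1}/(n+1)$ for even $n$ and $a_n^S=0$ for odd $n$. The Geroch moment $M_n$ is a polynomial in $a_0,\dots,a_n$, homogeneous of degree $n+1$ when $a_j$ has weight $j+1$ \cite{Ge}. It vanishes at the Schwarzschild values for $n\ge1$.

\begin{teo}\label{main}
There are universal constants $N_*,C>0$ such that every source with non-negative energy density and $N_0\le N_*$ has $M>0$ and
\begin{equation}\label{bound}
|a_n-a_n^S|\le C\sqrt{N_0}\,(2M)^{n+1}\qquad\text{for all }n .
\end{equation}
Consequently $|M_n|\le C_n\sqrt{N_0}\,M^{n+1}$ for $n\ge2$, with $C_n$ depending only on $n$.
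\end{teo}

The gamma metric is
\begin{equation}\label{gamma}
ds^2=-\Delta^\gamma dt^2+\Delta^{\gamma^2-\gamma}\Sigma^{1-\gamma^2}\Bigl(\frac{dr^2}{\Delta}+r^2d\vartheta^2\Bigr)+r^2\Delta^{1-\gamma}\sin^2\vartheta\,d\varphi^2,
\end{equation}
with $\Delta=1-2m/r$ and $\Sigma=\Delta+m^2\sin^2\vartheta/r^2$. It has $M=\gamma m$ and $|M_2|=\gamma|\gamma^2-1|m^3/3$.

\begin{teo}\label{exist}
Fix $0<c<2$ and put $\delta=1-2m/r_b$. If $\delta>0$ is small enough and $|\gamma-1|\le c\,\delta^{1/4}$, the region $r\ge r_b$ of \eqref{gamma} is the exterior of a smooth source which satisfies the weak and strong energy conditions everywhere.
\end{teo}

These sources have $N_0=\delta^{\gamma/2}=(1+o(1))\sqrt\delta$. For $|\gamma-1|=c\,\delta^{1/4}$ we get
\[
|M_2|=\bigl(\tfrac23c+o(1)\bigr)\sqrt{N_0}\,M^3 ,
\]
so the exponent in Theorem \ref{main} cannot be improved.

\section{Physical restrictions on the exterior field}\label{sec:restr}

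In this section and the next we fix a source with energy density $E\ge0$ and $N_0<1$. The letters $C,c$ denote universal positive constants which may change from line to line. Numbered constants are fixed in order of appearance. We put $x=\ln X$.

The interior enters only through the following lemma. Its proof adapts Brill's positive mass argument \cite{Br} to the complement of a solid torus.

\begin{lem}\label{brill}
For every closed topological disc $D$ with piecewise smooth boundary in the interior of $Q$,
\[
\int_D|\nabla x|_\sigma^2\,dA\le2\pi+\oint_{\partial D}\frac{ds}{X}.
\]
\end{lem}

\begin{proof}
By approximation we may take $\partial D$ smooth. If $\mathcal K$ is the Gauss curvature of $\sigma$, the Hamiltonian constraint reads
\begin{equation}\label{ham}
8\pi E=\mathcal K-\nabla^2_\sigma x-|\nabla x|_\sigma^2\ge0 .
\end{equation}
Let $k_g$ be the geodesic curvature and $n$ the outer normal of $\partial D$. The Gauss--Bonnet theorem gives
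\[
\int_D|\nabla x|_\sigma^2dA\le2\pi-\oint(k_g+\partial_nx)\,ds .
\]

To bound the last term, add the point at infinity to $Q\setminus D$. The result is conformally a cylinder $0\le h\le1$, with periodic coordinate $\theta$, in which the axis is $h=0$ and $\partial D$ is $h=1$. Write
\[
\sigma=e^{2(\alpha+y)}(dh^2+d\theta^2),\qquad X=he^y .
\]
Regularity of the axis means $\alpha=0$ at $h=0$. In terms of flat derivatives, \eqref{ham} becomes $\nabla^2(\alpha+2y)+2y_h/h+|\nabla y|^2\le0$. Multiplying by $h$,
\[
\operatorname{div}V\le0,\qquad V=h\nabla(\alpha+2y)-\alpha\,\partial_h .
\]
For a piecewise smooth metric this holds weakly, since $\alpha+y$ is locally in $W^{2,p}$.

The field $V$ vanishes on the axis. Near the point at infinity, $z+i\rho$ has a simple pole in the complex coordinate of the cylinder. There $\alpha=\nu+\ln(h|\nabla\rho|/\rho)$ is bounded, and $\nabla\alpha,\nabla y$ are at most of the order of the inverse distance to the pole. So $V$ is bounded and this point contributes no flux. Hence $\int_{h=1}(\alpha_h+2y_h-\alpha)\,d\theta\le0$, and
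\[
-\oint(k_g+\partial_nx)\,ds=\int_{h=1}(1+\alpha_h+2y_h)\,d\theta\le\int_{h=1}(1+\alpha)\,d\theta\le\int_{h=1}e^\alpha d\theta=\oint\frac{ds}X .\qedhere
\]
\end{proof}

From now on all gradients and distances refer to the auxiliary space. For $D$ in the exterior the lemma reads
\begin{equation}\label{key}
\int_D\Bigl[\Bigl(\frac1\rho-\lambda_\rho\Bigr)^2+\lambda_z^2\Bigr]d\rho\,dz\le2\pi+\oint_{\partial D}\frac{e^\nu}{\rho}\,dl ,
\end{equation}
where $dl$ is Euclidean length. This inequality is scale invariant.

Let $\lambda_0=\ln N_0$ and $K=B\cup\{\lambda\le\lambda_0\}$. The set $K$ is compact, and it is connected by the minimum principle. Put $u=\lambda-\lambda_0$ outside $K$ and $u=0$ on $K$. Then $u$ is continuous and subharmonic, so that
\begin{equation}\label{riesz}
u(p)=-\lambda_0-\int\frac{d\mu(q)}{|p-q|}
\end{equation}
for a positive, axially symmetric measure $\mu$ on $K$ of total mass $M>0$. We call $\mu$ the \emph{Newtonian image}, and we denote its projection on the axis by $\bar\mu$. For Schwarzschild the limiting image is a rod of density $1/2$. Our aim is to show that $\mu$ is always close to such a rod.

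For a field point $p=(\rho,z)$ with $\rho>0$ and a point $(\rho',z')\in K$, put $Z=z-z'$ and $R=\sqrt{\rho^2+Z^2}$. For an interval $I$ of the axis define
\[
T(p)=\int\frac{\rho\,d\bar\mu}{R^2},\qquad g(I)=\frac{\bar\mu(I)}{|I|},\qquad F(I)=\iint_{z'>I>z''}\frac{d\bar\mu(z')\,d\bar\mu(z'')}{(z'-z'')^2}.
\]
Thus $F(I)$ is the Newtonian attraction between the masses on the two sides of $I$. It does not decrease when $I$ shrinks. If $z_I$ is the midpoint of $I$, we write $u(I)$ and $T(I)$ for the values at $(|I|,z_I)$.

\begin{lem}\label{kernel}
There is a universal $\eta\in(0,1/10)$ with the following property. If $\rho'\le2\eta R$ on all of $K$, then at $p$
\begin{gather}
\frac12\int\frac{\rho^2d\bar\mu}{R^3}\le\rho\lambda_\rho\le2\int\frac{\rho^2d\bar\mu}{R^3},\qquad-\lambda\le2\int\frac{d\bar\mu}R,\qquad\rho|\nabla\lambda|\le CT,\label{k1}\\
\rho\nabla\lambda=\int\frac{\rho\,(\rho,Z)}{R^3}\,d\bar\mu+O\Bigl(\int\frac{\rho\rho'}{R^3}\,d\mu\Bigr),\label{k2}\\
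\nu\le-F(I)\le0\quad\text{for every interval }I\supset[z-\rho,z+\rho].\label{k3}
\end{gather}
\end{lem}

\begin{proof}
The hypothesis implies $p\notin K$, and it persists when $\rho$ increases. The mean of $1/|p-q|$ over the ring $(\rho',z')$ equals the mean over $\phi$ of $1/R$ with $Z$ replaced by $Z-i\rho'\cos\phi$. Indeed, both means equal $\sum_n\rho'^nP_n(0)P_n(Z/R)/R^{n+1}$. So $\lambda$ is a positive superposition of point potentials with complex centres.

Write $Z=\rho\sinh s$, so that $R=\rho\cosh s$. The complex shift changes $s$ by $O(\rho'/R)=O(\eta)$. This gives \eqref{k1} and \eqref{k2}.

For $\nu$ we use the classical two-centre kernel (see \cite{BW})
\[
\Phi=\frac1{(Z_1-Z_2)^2}\Bigl(1-\frac{\rho^2+Z_1Z_2}{R_1R_2}\Bigr)=\frac1{\rho^2\cosh s_1\cosh s_2\,(1+\cosh(s_1+s_2))}.
\]
It satisfies $-\partial_\rho\Phi=\rho(\rho^2-Z_1Z_2)/(R_1R_2)^3$. Integrating \eqref{nu} from $\rho=\infty$ shows that $-\nu$ is the double integral of the shifted kernel.

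By the second expression, $\Phi>0$ and the shifts multiply it by $1+O(\eta)$. Hence $-\nu\ge\frac12\iint\Phi\,d\bar\mu\,d\bar\mu$. By the first expression, $\Phi\ge(Z_1-Z_2)^{-2}$ for masses on opposite sides of $[z-\rho,z+\rho]$. Each such pair is counted twice, which proves \eqref{k3}.
\end{proof}

We call $p$ \emph{clear} if $\rho'\le\eta R$ on all of $K$. The points above a clear point (same $z$, larger $\rho$) are clear, and $u$ increases with $\rho$ along them.

\begin{lem}\label{clear}
If $(\rho,z)$ is clear, then $\bar\mu([z-r,z+r])\le Cr$ for all $r\ge\rho$, and $T\le C$ there. Moreover, there is a constant $C_1$ such that every point with $\rho>0$ and $u>C_1$ is clear.
\end{lem}

\begin{proof}
Lemma \ref{kernel} applies throughout the disc of radius $\rho/4$ about a clear point. On this disc $\nu\le0$, so \eqref{key} gives $\rho\lambda_\rho\le C$ at one of its points. By \eqref{k1}, $\bar\mu([z-\rho,z+\rho])\le C\rho$. The same holds for all larger radii, and $T\le C$ follows.

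Suppose now that $p$ is not clear, and let $(\rho_c,z)$ be the lowest clear point above it. There is $q=(\rho',z')\in K$ with $\rho'=\eta R_c$, where $R_c^2=\rho_c^2+(z-z')^2$. The meridian section of $K$ is connected and meets the axis. It therefore contains a point at each distance $s\le\rho'/2$ from $q$. Choose such points measurably, rotate them about the axis, and spread a unit mass uniformly in $s$ and $\varphi$.

This gives a probability measure on $K$ whose potential $\mathcal U$ is at most $C/\rho'$. Indeed, the distance from any fixed point is at least $c(|s-s_0|+\rho'|\varphi-\varphi_0|)$ for suitable $s_0,\varphi_0$, and the inverse of this is integrable. Since $u=0$ on $K$, \eqref{riesz} gives
\[
u(p)=\int\Bigl(\mathcal U(y)-\frac1{|p-y|}\Bigr)d\mu(y).
\]
Both $p$ and the unit mass lie within $2R_c$ of the axis point $(0,z)$. The integrand is therefore at most $CR_c/(R_c^2+(z_y-z)^2)$. So $u(p)\le CT(R_c,z)\le C$.
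\end{proof}

It follows that $\rho|\nabla u|\le C$ wherever $u>C_1$. We shall use this repeatedly as a continuation principle for the hyperbolic metric $dl/\rho$: if $u(p)>C_1+Cs$, all points within hyperbolic distance $s$ of $p$ are clear, and $|u-u(p)|\le Cs$ on them.

The next lemma says that a light piece of the image cannot bear a large compression.

\begin{lem}\label{force}
There are constants $C_2$ and $A$ such that $u(I)\ge C_2$ implies $\min\{F(I),1\}\le A\,g(I)$.
\end{lem}

\begin{proof}
Rescale so that $I$ has endpoints $\pm\frac12$. We may assume $g=g(I)<\frac18$. Take $\varepsilon\in(g,\frac18)$ and $|z|\le\frac14$, and descend from the point $(1,z)$. As long as the points are clear and $\rho\ge\varepsilon$, \eqref{k1} gives
\[
u(1,z)-u(\rho,z)\le2g/\rho+CT(I)\le C .
\]
The two terms come from the masses inside and outside $I$. If $C_2$ is large, the points therefore remain clear down to $\rho=\varepsilon$.

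Apply \eqref{key} to
\[
D=\{|z|\le\tfrac14,\ f(z)\le\rho\le\tfrac14\},\qquad f(z)=\varepsilon+(|z|-\tfrac18)_+^2 ,
\]
and put $J=\int_{-1/4}^{1/4}dz/f\ge1/(4\varepsilon)$. The top and the sides contribute $O(1)$ to the boundary integral. On the bottom $\nu\le-F(I)$ and $\sqrt{1+f'^2}\le1+2f$. So the right side of \eqref{key} is at most $e^{-F(I)}J+C$.

The left side is at least $J-2-2\int_D\lambda_\rho/\rho$. By \eqref{k1} and $\int R^{-3}dz=2/\rho^2$, we have $\int_D\lambda_\rho/\rho\le4g/\varepsilon+CT(I)\le C$. Hence $1-e^{-F(I)}\le C\varepsilon$. Now let $\varepsilon$ decrease to $g$.
\end{proof}

\section{The nature of the Newtonian image}

We first exclude thin necks and antennae in the image. The proof selects nested intervals along which an auxiliary function does not decrease, in the manner of the Bellman function method of harmonic analysis.

\begin{lem}\label{heavy}
There are constants $C_3$ and $c_0>0$ such that $F(I)>0$ and $u(I)\ge C_3$ imply $g(I)\ge c_0$.
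\end{lem}

\begin{proof}
\emph{One subdivision.} Let $n$ be a large multiple of $8$, fixed below. Take an interval $I$ with $F>0$ and with $u$ large, and partition it into $n$ equal intervals, its children. Quantities without a prime refer to $I$, and primed ones to a child. All children satisfy
\[
F'\ge F,\qquad g'\le ng,\qquad T'\le C_nT,\qquad|u'-u|\le C_nT .
\]
Also $g,g'>0$ by Lemma \ref{force}. Let $I_-$ and $I_+$ be the second and the seventh eighth of $I$. There are two cases.

(a) One of $I_\pm$ has density less than $g/2$. Then it contains a child with $g'<g/2$. This child is at distance at least $|I|/8$ from the complement of $I$, so the masses outside $I$ contribute at most $CT/n$ to $T'$. We fix $n$ so that $C/n\le\frac12$. Then
\[
T'\le T/2+ng,\qquad F'/g'\ge F/g .
\]

(b) Both $I_\pm$ have density at least $g/2$. For a child in the middle half of $I$, the difference $F'-F$ includes three attractions: that between $I_-$ and the masses above $I$, that between $I_+$ and the masses below $I$, and that between $I_-$ and $I_+$. The masses in $I$ contribute at most $g$ to $T$, so these three add up to at least $cgT$. The mean of $g'$ is $g$ over all children, and at most $2g$ over the middle ones. By convexity of $1/g'$, the mean of $F'/g'$ over all children is at least $F/g+cT/4$.

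Consider
\[
\Pi=u+A_2F/g-A_1T-A_3g .
\]
Choose $A_1=2C_n$, then $A_2$ with $A_2c/4\ge C_n(1+A_1)$, and any $A_3\ge2nA_1$. In case (a) the selected child has $\Pi'\ge\Pi$. In case (b) the mean of $\Pi'$ is at least $\Pi$. So in both cases some child has $\Pi'\ge\Pi$.

\emph{Iteration.} Let $I_0$ be the given interval. Take a universal $B_0$ such that $T\le B_0$ at clear points and $u(I')\le u(I_0)+B_0$ for every $I'\subset I_0$ with $u(I')>C_1$. The second bound comes from the monotonicity of $u$ in $\rho$ and the continuation principle. Put
\[
B_1=A_2A+A_1B_0+B_0,\qquad A_3=\max\{2nA_1,4nAB_1\},\qquad c_0=\min\Bigl\{\frac1{A_3},\frac1{4nA}\Bigr\}.
\]
Suppose that $g(I_0)<c_0$. We construct nested intervals $I_j$, with $\Pi(I_j)$ non-decreasing, such that
\begin{equation}\label{ind}
u(I_j)\ge u(I_0)-B_1-1,\qquad g(I_j)\le\frac1{2nA}.
\end{equation}
Assume \eqref{ind} for $I_j$. If $C_3$ is large, all its children have $u'\ge C_2$ and $g'\le1/(2A)$. Lemma \ref{force} then gives $F'\le Ag'$. Let $I_{j+1}$ be a child with $\Pi'\ge\Pi$. From $\Pi(I_{j+1})\ge\Pi(I_0)$ we get
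\[
u(I_{j+1})-A_3g(I_{j+1})\ge u(I_0)-A_2A-A_1B_0-A_3g(I_0).
\]
This gives the first inequality in \eqref{ind}. It also gives $A_3g(I_{j+1})\le B_1+A_3g(I_0)$, and hence the second.

The intervals shrink to a point $z_*$. By \eqref{ind} and continuation, $(\rho,z_*)$ is clear for all $\rho>0$. Since $g(I_j)\ge F(I_0)/A$ for $j\ge1$, \eqref{k1} bounds $\rho\lambda_\rho(\rho,z_*)$ below by a positive constant as $\rho\to0$. Thus $u\to-\infty$, which contradicts $u\ge0$.
\end{proof}

Let $[z_-,z_+]$ be the smallest closed interval carrying $\bar\mu$, and let $L$ be its length. For $z\in(z_-,z_+)$ put $d=d(z)=\min\{z-z_-,z_+-z\}$. There is a constant $C_4$ such that
\begin{equation}\label{decay}
\rho\le d,\quad u(\rho,z)\ge C_4\qquad\Longrightarrow\qquad\rho\lambda_\rho\ge c,\quad e^\nu\le C(\rho/d)^c .
\end{equation}
The first conclusion follows from Lemma \ref{heavy} applied to the interval of length $\rho$ centred at $z$. For the second, apply it to $(z+r,z+2r]$ and $[z-2r,z-r)$ for each $r=2^j\rho<d/2$. Each such pair adds at least $c_0^2/16$ to $F([z-\rho,z+\rho])$, and \eqref{k3} concludes.

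Where $e^\nu$ is small, inequality \eqref{key} forces the density to be $1/2$.

\begin{lem}\label{flux}
Let $J$ be an interval with $|J|\ge r$. Suppose that the points with $z\in J$ and $r\le\rho\le2r$ are clear and satisfy $e^\nu\le Cr/|J|$. Then $\rho'\le r$ on the part of $K$ over $J$, and every interval $J'\subset J$ satisfies
\[
\bigl|\bar\mu(J')-\tfrac12|J'|\bigr|\le C\bigl(\sqrt{r|J'|}+r\bigr).
\]
\end{lem}

\begin{proof}
The first claim follows from the definition of a clear point. Apply Gauss's theorem to the solid cylinder $\rho\le s$, $z\in J'$, with $r\le s\le2r$. A lid subtends a solid angle at most $Cs^2/(s^2+Z^2)$ at a mass whose axial distance from it is $|Z|$. So the lids contribute $O(sT)=O(r)$ to the flux. Since $s\lambda_\rho=1-sx_\rho$,
\[
\bar\mu(J')-\tfrac12|J'|=-\tfrac12\int_{J'}s\,x_\rho(s,z)\,dz+O(r).
\]
By \eqref{key}, the integral of $|\nabla x|^2$ over the rectangle in the statement is at most $C$. Average over $s$ and use the Cauchy--Schwarz inequality.
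\end{proof}

\begin{lem}\label{point}
There is a universal $\beta>0$ such that, under the hypotheses of \eqref{decay},
\[
\rho|\nabla x|\le C\bigl(e^{-\beta u}+(\rho/d)^\beta\bigr).
\]
\end{lem}

\begin{proof}
Put $\Lambda=\min\{u,\ln(d/\rho)\}$. Since $\rho|\nabla x|\le C$, we may assume that $\Lambda$ is large. Let $n=e^{2\beta\Lambda}$, $r=\rho/n$ and $J=[z-n\rho,z+n\rho]$.

The rectangle of Lemma \ref{flux} lies within hyperbolic distance $C\beta\Lambda+C$ of $(\rho,z)$. For small $\beta$, its points therefore have $u\ge\Lambda/2\ge C_4$, and their heights are at least $d/2$ from $z_\pm$. By \eqref{decay}, on the rectangle $e^\nu\le Ce^{-c\Lambda}\le Cn^{-2}$ if $4\beta\le c$. So Lemma \ref{flux} applies.

We now evaluate \eqref{k2}. By Lemma \ref{clear}, the masses outside $J$ contribute $O(1/n)$ to both of its terms. Over $J$ we have $\rho'\le r$, so the error term is $O(rT/\rho)=O(1/n)$.

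In the main term, replace $d\bar\mu$ by $dz'/2$ on $J$ and integrate the difference by parts. The derivative of the kernel is $O(\rho/R^3)$, and the discrepancy between $z$ and $z'$ is $O(\sqrt{rR})$. So the replacement costs $O(\sqrt{r/\rho})=O(n^{-1/2})$. Finally, $\frac12\int\rho(\rho,Z)R^{-3}dz'$ equals $(1,0)$ over the whole line, with tails $O(1/n)$. Hence $\rho\nabla x=(1,0)-\rho\nabla\lambda=O(e^{-\beta\Lambda})$.
\end{proof}

Put $U(z)=u(d(z),z)$.

\begin{prop}\label{local}
There is a constant $C_5$ with the following property. If $U=U(z)\ge C_5$ and $J=[z-d/4,z+d/4]$, then $\rho'\le Cde^{-U}$ on the part of $K$ over $J$, and
\[
\bigl|\bar\mu(J')-\tfrac12|J'|\bigr|\le Cd\,e^{-U/2}\qquad\text{for all intervals }J'\subset J .
\]
\end{prop}

\begin{proof}
At any height in $J$, descend from $\rho=3d/4$, where $u=U+O(1)$, for as long as $u\ge C_4$. Along this segment $du/d\ln\rho\ge c$, so Lemma \ref{point} gives $\int|\nabla x|\,d\rho\le C$.

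Now $\lambda=\ln\rho-x$, and \eqref{nu} gives $\nu_\rho=1/\rho+O(|\nabla x|)$. Since $\nu\le0$ at the starting point, we obtain
\[
u=U+\ln(\rho/d)+O(1),\qquad e^\nu\le C\rho/d .
\]
The descent therefore reaches $r=C'de^{-U}$, for a large universal $C'$. For large $C_5$ we have $r\le d/4$, and Lemma \ref{flux} applies with this $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Descend from infinity above the midpoint $z_c$ of $[z_-,z_+]$. As long as the points are clear and $\rho\ge L/2$, Lemma \ref{clear} gives $M\le C\rho$. Then \eqref{k1} gives $u\ge|\lambda_0|-C$. If $N_*$ is small, the points thus remain clear down to $\rho=L/2$. It follows that $L>0$, $M\le CL$ and $U(z_c)\ge|\lambda_0|-C>C_5$.

Let $d_0\ge0$ be the least number such that $U\ge C_5$ wherever $d>d_0$. The region $d\ge d_0$ is covered by intervals $J$ as in Proposition \ref{local}, with boundedly many for each dyadic range of $d$.

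Take $z=z_-+d$ with $d\ge d_0$ and $0<d\le L/2$; the other end is treated in the same way. Lemma \ref{clear} gives $\bar\mu([z_-,z_-+2d])\le Cd$. With $C_5$ large enough, summing Proposition \ref{local} gives
\[
\bar\mu([z_-,z_-+s])\le Cd+\tfrac34s\qquad(2d\le s\le L/2).
\]
Insert this in $-\lambda\le2\int d\bar\mu/R$ and integrate by parts. The masses above $z_c$ contribute $O(M/L)=O(1)$. We find $-\lambda(d,z)\le\frac32\ln(L/d)+C$, that is
\begin{equation}\label{U}
e^{-U}\le CN_0(L/d)^{3/2}.
\end{equation}

If $d_0>0$, then $U=C_5$ at some point with $d=d_0$. So \eqref{U} gives $d_0\le CLN_0^{2/3}$. The two end pieces carry mass $O(d_0)$ and have $\rho'\le Cd_0$. On the remaining part, Proposition \ref{local} and \eqref{U} give
\[
\rho'\le C\min\{d,N_0L^{3/2}d^{-1/2}\}\le CLN_0^{2/3}.
\]
They also bound the discrepancy at scale $d$ by $C\sqrt{N_0}\,L^{3/4}d^{1/4}$, which is summable over dyadic $d\le L$. Therefore
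\begin{equation}\label{disc}
\bigl|\bar\mu([z_-,z])-\tfrac12(z-z_-)\bigr|\le CL\sqrt{N_0}\qquad(z_-\le z\le z_+).
\end{equation}

In particular $L=2M(1+O(\sqrt{N_0}))$, and $a_1=0$ gives $z_\pm=\pm M+O(M\sqrt{N_0})$. The complex representation in the proof of Lemma \ref{kernel} yields
\[
a_n=-\frac1{2\pi}\iint(z'+i\rho'\cos\phi)^n\,d\phi\,d\mu ,
\]
where $|z'+i\rho'\cos\phi|\le3M/2$ for small $N_*$. Dropping $\rho'$ costs $O(nN_0^{2/3}(3M/2)^{n+1})$. By \eqref{disc} and an integration by parts, replacing $\bar\mu$ with $dz'/2$ on $[-M,M]$ costs $O(\sqrt{N_0}(3M/2)^{n+1})$. This proves \eqref{bound}. The bound on $M_n$ follows because $M_n$ is a homogeneous polynomial which vanishes at the Schwarzschild values.
\end{proof}

\section{Sources of the gamma metric}

We now prove Theorem \ref{exist}. We first join the exterior to a regular core across a thin shell, and then spread the shell into a smooth layer. The shell should lie slightly inside $r_b$. Since $c$ may be increased slightly, it is enough to treat a shell at $r=r_b$. All asymptotic statements refer to $\delta\to0$.

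Take $r_b\delta^{(1-\gamma)/2}$ as the unit of length, so that $X=\sin\vartheta$ on the shell. Put
\begin{gather*}
w=\frac{r_b}m-1,\qquad b=\sqrt{w^2-1}=(2+o(1))\sqrt\delta,\qquad k=\gamma^2-1=O(\sqrt b),\\
\Gamma=b^2+X^2,\qquad W=(\Gamma/b^2)^{k/2}=1+o(1).
\end{gather*}
The induced metric is
\begin{equation}\label{induced}
-N_0^2dt^2+W^{-2}d\vartheta^2+\sin^2\vartheta\,d\varphi^2 .
\end{equation}
The outer unit normal is $mbW\partial_r$. From \eqref{gamma}, the eigenvalues of the extrinsic curvature on the outer side are
\[
\kappa_t^+=\frac{\gamma W}b,\qquad\kappa_\varphi^+=\frac{W(w-\gamma)}b,\qquad\kappa_\vartheta^+=\kappa_\varphi^++\frac{kwWX^2}{b\,\Gamma}.
\]
Thus $\kappa_t^+=(1+o(1))/b$, while $\kappa_\vartheta^+$ and $\kappa_\varphi^+$ are $o(1/b)$. Since $(\gamma-1)^2/b\le c^2/2+o(1)$, the mean curvature $H^+=\kappa^+_\vartheta+\kappa^+_\varphi$ satisfies
\begin{equation}\label{H}
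H^+=W\Bigl(\frac{(\gamma-1)^2+(w-1)(1+\gamma^2)}b-\frac{kwb}\Gamma\Bigr)\le W\Bigl(2-c_1-\frac{kwb}\Gamma\Bigr)
\end{equation}
for some $c_1>0$ depending only on $c$.

We need a smooth static core with boundary metric \eqref{induced} which satisfies the weak and strong energy conditions and has
\begin{equation}\label{need}
H^->H^+,\qquad\kappa_\vartheta^-,\kappa_\varphi^-\ge0,\qquad\kappa_t^-=o(1/b).
\end{equation}

For $k\le0$ (the prolate case) the core can be flat, an idea also used in \cite{SY}. The spatial part of \eqref{induced} has Gauss curvature
\[
\mathcal K=W^2\bigl(1+|k|\cos^2\vartheta/\Gamma\bigr)>0 .
\]
It therefore bounds a convex body of revolution in Euclidean space, on which we take $N=N_0$. Then $\kappa_t^-=0$ and $H^-\ge2\sqrt{\mathcal K}$. Where $|k|wb/\Gamma<c_1$, \eqref{H} gives $H^+<2W\le H^-$. Elsewhere $\Gamma=o(1)$, so $\cos^2\vartheta\ge\frac12$ and $|k|/\Gamma\to\infty$. Moreover $|k|wb/\Gamma\le w\sqrt{|k|}\sqrt{|k|/\Gamma}$, so there $H^+=o(H^-)$. This proves \eqref{need}.

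For $k>0$ (the oblate case) the surface is negatively curved near the poles. An explicit curved core is given in the appendix. It has $H^-=2+o(1)$, so that \eqref{need} again follows from \eqref{H}.

Denote by brackets the outer value minus the inner one. The junction conditions \cite{Is2} give a surface tensor $S$ whose density $\mathcal E$ and pressures $P_\vartheta,P_\varphi$ satisfy
\[
8\pi\mathcal E=-[H],\qquad8\pi(\mathcal E+P_j)=[\kappa_t-\kappa_j]\quad(j=\vartheta,\varphi),\qquad4\pi(\mathcal E+P_\vartheta+P_\varphi)=[\kappa_t].
\]
By \eqref{need}, all these quantities are strictly positive.

It remains to smooth the shell. The procedure is a variant of the usual smoothing of corners (compare \cite{Mi}). In Gaussian coordinates the two metrics are $ds^2+h^\pm(s)$, with the shell at $s=0$. Extend both smoothly across $s=0$. Then $\Psi=(h^+-h^-)/s$ is smooth.

Let $\chi''$ be an even smooth bump of integral one, supported in $[-\tau,\tau]$ and non-increasing in $|s|$. Let $\chi=0$ for $s\le-\tau$, so that $\chi(s)=s+\chi(-s)$. Set
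\[
h=h^-+\chi(s)\Psi=h^++\chi(-s)\Psi .
\]
This metric is smooth, static and axially symmetric, and it equals $h^\pm$ for $\pm s\ge\tau$. For $s\le0$, monotonicity gives $0\le\chi'\le\tau\chi''$ and $0\le\chi\le\tau^2\chi''$. Use the first expression for $s\le0$ and the second for $s\ge0$. The orthonormal components of the Einstein tensor are then
\[
G=G^\pm+\chi''\,\bigl(8\pi S+O(\tau)\bigr)\qquad(\pm s\ge0).
\]

The tensors $G^\pm$ satisfy both energy conditions. The tensor $S$ satisfies them strictly, because on a null vector $e_0+v$ with $|v|=1$ its value is at least $\min\{\mathcal E,\mathcal E+P_\vartheta,\mathcal E+P_\varphi\}$. So $G$ satisfies them for small $\tau$. This completes the proof of Theorem \ref{exist}.

\section{Discussion and conclusions}

Theorem \ref{main} implies that Schwarzschild is the only Weyl metric having sources of non-negative energy density with arbitrarily large surface redshift. Quantitatively, a body with quadrupole moment $M_2\neq0$ has
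\[
1/N_0\le\max\{1/N_*,\,C(M^3/M_2)^2\},
\]
and the gamma metric shows that the power is correct. The restriction on $\gamma-1$ noticed in \cite{HMM} for one model is thus an instance of a general law. The restriction to oblate bodies found there is instead a feature of that model.

The rate $\sqrt{N_0}$ is much slower than the rate $N_0^2$ obtained under a curvature bound \cite{RPE,BCL}. There is no conflict, since by the Gauss equation the curvature at the poles of our extremal sources grows like $|k|/b^2\sim N_0^{-3/2}$. Positive energy allows hard hair, but only of size $\sqrt{N_0}$.

Some limitations should be stated. The constant in \eqref{bound} has not been optimized; Theorem \ref{exist} shows only that the best asymptotic constant for the quadrupole is at least $4/3$. The matter in Theorem \ref{exist} is defined by its Einstein tensor, and no equation of state is proposed. Its tangential pressures exceed its density, so the dominant energy condition fails. Finally, Theorem \ref{main} uses axial symmetry and canonical coordinates covering the exterior. We do not know whether it holds without these assumptions, or for rotating bodies.

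\appendix
\section{The oblate core}

Let $k>0$ and $q=k\ln^2(1/b)=o(1)$. On $0\le X\le1$ consider the spatial metric
\[
\hat g=\frac{dX^2}{W^2}+e^{-2y}d\zeta^2+X^2d\varphi^2,\qquad y(X)=\int_0^X2\Bigl(1-\frac1W\Bigr)\frac{dX}X ,
\]
which is smooth on the axis. From $W'/W=kX/\Gamma$ and $0\le Xy'\le k\ln(1+X^2/b^2)$ we get
\begin{equation}\label{yb}
y,\ W-1,\ Xy'=O(q),\qquad\frac{y'}X,\ y''=O\Bigl(\frac q\Gamma\Bigr),\qquad y'^2\le\frac{Ckq}\Gamma .
\end{equation}
In the orthonormal frame $e_1,e_2,e_3$ along $X,\zeta,\varphi$, the Ricci tensor of $\hat g$ is diagonal. Using $XWy'=2(W-1)$ we find
\begin{equation}\label{ric}
\mathrm{Ric}_{22}=W^2\Bigl(\frac{2k}\Gamma-y'^2\Bigr)\ge\frac k\Gamma,\qquad8\pi E=W^2\Bigl(\frac k\Gamma-y'^2\Bigr)>0 ,
\end{equation}
while $\mathrm{Ric}_{11}$ and $\mathrm{Ric}_{33}$ are $O(q/\Gamma)$.

The core is the ball $f\le1$, where
\[
f=X^2+a(X)^2\zeta^2,\qquad\frac1{a(X)}=\frac1{\sqrt{1-X^2}}\int_X^1\frac{e^{y(t)}}{W(t)}\,\frac{t\,dt}{\sqrt{1-t^2}} .
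\]
On its boundary $X=\sin\vartheta$ and $e^{-y}d\zeta=-\sin\vartheta\,d\vartheta/W$. So the boundary metric is the spatial part of \eqref{induced}.

The function $a$ is smooth and even, with $a-1$, $a'/X$ and $a''$ all $O(q)$. For $X\le\frac34$ this follows by differentiating the integral and using \eqref{yb}. For $X\ge\frac12$ it follows on writing $1/a$ as the mean over $\xi\in[0,1]$ of $e^y/W$ evaluated at $\sqrt{1-\xi^2(1-X^2)}$. Consequently
\begin{gather*}
\nabla f=2X(1+O(q))\,e_1+2\zeta(1+O(q))\,e_2,\\
(\operatorname{Hess}f)_{ij}=2\delta_{ij}+O(q)\quad\text{except that}\quad|(\operatorname{Hess}f)_{12}|\le C|\zeta|y'+Cq .
\end{gather*}
The meridians of the boundary have unit tangent $\cos\vartheta\,e_1-\sin\vartheta\,e_2$, and $Xy'=O(q)$. Hence $\kappa^-_\vartheta$ and $\kappa_\varphi^-$ are both $1+O(q)$.

For the lapse we take
\[
N=N_0\exp\Bigl(\Lambda\bigl(s-\sqrt{1+b^2}\bigr)\Bigr),\qquad s=\sqrt{f+b^2},\qquad\Lambda=q^{1/4}/b .
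\]
Then $N=N_0$ on the boundary and $\kappa_t^-=O(\Lambda)=o(1/b)$, as required. Also $\nabla^2\ln N\ge\Lambda(2-Cq)/s>0$, so that $\nabla^2N>0$. Since $E>0$, both energy conditions will follow from the null one.

Let $v$ be a unit spatial vector, and let $\omega$ be the sine of its angle with $\nabla f$. On the null vector $e_0+v$ the Einstein tensor has the value $\mathrm{Ric}(v,v)+\mathcal P$, where
\begin{align*}
\mathcal P&=\frac{\nabla^2N-\operatorname{Hess}N(v,v)}N\\
&=\Bigl(\frac{\Lambda^2}{s^2}-\frac\Lambda{s^3}\Bigr)\frac{|\nabla f|^2\omega^2}4+\frac\Lambda{2s}\bigl(\nabla^2f-\operatorname{Hess}f(v,v)\bigr)\\
&\ge\frac{\Lambda^2\omega^2f}{2s^2}+\frac\Lambda{2s}-C\frac\Lambda s|\zeta|\,y'\,|v_1v_2| .
\end{align*}

Where $f\le b^2$ we have $\Lambda/(2s)\ge q^{1/4}/(3b^2)$ and $|\zeta|y'\le Cq$. Since $\mathrm{Ric}(v,v)\ge-Cq/b^2$, the sum is positive.

Where $f\ge b^2$ we have $f/s^2\ge\frac12$, $|\zeta|\le C\sqrt f$ and $\sqrt{v_1^2+v_3^2}\le\omega+CX/\sqrt f$. By \eqref{ric},
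\[
\mathrm{Ric}(v,v)\ge\frac{kv_2^2}\Gamma-\frac{Cq\omega^2}{b^2}-\frac{Cq}f\ge\frac{kv_2^2}\Gamma-C\sqrt q\,\Lambda^2\omega^2-Cq^{3/4}\frac\Lambda s .
\]
By \eqref{yb}, the negative term in $\mathcal P$ has size at most
\[
C\Lambda y'\omega|v_2|+Cq\frac\Lambda s\le\frac{\Lambda^2\omega^2}8+\frac{Ckq\,v_2^2}\Gamma+Cq\frac\Lambda s .
\]
For small $q$ all the negative terms are absorbed by $\Lambda^2\omega^2/4+\Lambda/(2s)+kv_2^2/\Gamma$. The null energy condition therefore holds throughout the core.

\begin{thebibliography}{99}
\bibitem{Is} W. Israel, Phys. Rev. \textbf{164} (1967) 1776.
\bibitem{ZV} D. M. Zipoy, J. Math. Phys. \textbf{7} (1966) 1137; B. H. Voorhees, Phys. Rev. D \textbf{2} (1970) 2119.
\bibitem{He} W. C. Hernandez, Jr., Phys. Rev. \textbf{153} (1967) 1359.
\bibitem{St} B. W. Stewart, D. Papadopoulos, L. Witten, R. Berezdivin and L. Herrera, Gen. Rel. Grav. \textbf{14} (1982) 97.
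\bibitem{HMM} L. Herrera, G. Magli and D. Malafarina, \emph{Non-spherical sources of static gravitational fields: investigating the boundaries of the no-hair theorem}, arXiv:gr-qc/0407037.
\bibitem{HHM} J. L. Hern\'andez-Pastora, L. Herrera and J. Mart\'in, Class. Quantum Grav. \textbf{33} (2016) 235005, arXiv:1607.02315.
\bibitem{SY} D. Saito and D. Yoshida, \emph{Removing naked singularities in static axially symmetric spacetimes by patching with the flat spacetimes}, arXiv:2409.18520.
\bibitem{RPE} G. Raposo, P. Pani and R. Emparan, Phys. Rev. D \textbf{99} (2019) 104050, arXiv:1812.07615.
\bibitem{BCL} C. Barcel\'o, R. Carballo-Rubio and S. Liberati, \emph{Generalized no-hair theorems without horizons}, arXiv:1901.06388.
\bibitem{BCGG} C. Barcel\'o, R. Carballo-Rubio, L. J. Garay and G. Garc\'ia-Moreno, \emph{No-hair and almost-no-hair results for static axisymmetric black holes and ultracompact objects in astrophysical environments}, arXiv:2410.08128.
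\bibitem{Ge} R. Geroch, J. Math. Phys. \textbf{11} (1970) 2580; G. Fodor, C. Hoenselaers and Z. Perj\'es, J. Math. Phys. \textbf{30} (1989) 2252.
\bibitem{Br} D. R. Brill, Ann. Phys. \textbf{7} (1959) 466.
\bibitem{BW} R. Bach and H. Weyl, Math. Z. \textbf{13} (1922) 134; L. Silberstein, Phys. Rev. \textbf{49} (1936) 268.
\bibitem{Is2} W. Israel, Nuovo Cimento B \textbf{44} (1966) 1.
\bibitem{Mi} P. Miao, Adv. Theor. Math. Phys. \textbf{6} (2002) 1163.
\end{thebibliography}

\end{document}
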